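# THE PARTITION FUNCTION FOR "COMPOSITE PARTICLES" WITH AN ARBITRARY SPECTRUM

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bergère obtained the partition function of "composite particles", which realize exclusion statistics with $g=l/m$, for constant and for linear energies. We remove this restriction on the spectrum. 1°) For any number of levels, we write the partition function as a finite sum with explicit dependence on all the degeneracies. 2°) For any ordered spectrum and any real $g>0$, we prove that Wu's product is correct up to a factor bounded independently of the number of states $d$. We calculate this factor for dense spectra, with or without jumps. 3°) For a smooth spectrum and rational $g$, we obtain the finite $d$-size corrections to all orders and at every fugacity, in closed form through order $1/d$.

## 1 Introduction

In an exclusion statistics of parameter $g$, each added particle uses up $g$ one-particle states [1]. The associated thermodynamics [2] assigns to a state of Boltzmann factor $x$ the partition function
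$$\lambda(x)=1+V(x),\qquad V(1+V)^{g-1}=x,\qquad V\ge0 .\tag{1}$$
The usual derivation treats large cells of states as independent. It does not say how accurate Wu's product $\prod_i\lambda(x_i)$ is for a given discrete spectrum. For fractional $g$ one must first specify the configurations, and Bergère's "composite particles" [3,4] do so.

We use a more general definition. Let $a_1,a_2,\dots$ be non-negative integers, called the gap sequence. Let $x_i=\exp(-E_i/kT)>0$, the fugacity being included. Then
$$Z=\sum_{N\ge0}\ \sum_{\substack{1\le i_1\le\dots\le i_N\le d\\ i_{k+1}-i_k\ge a_k}}x_{i_1}\cdots x_{i_N}.\tag{2}$$
Put $A_k=a_1+\dots+a_k=gk+\delta_k$, with $g>0$ and $A_0=0$. We assume throughout that $\delta_k$ is bounded. We also assume that, for every continuous $F$, the average of $F(\delta_k)$ over a long block of consecutive $k$ tends to a limit $\langle F(\delta)\rangle$, uniformly in the position of the block.

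These assumptions hold for every *periodic* sequence, $a_{k+m}=a_k$ with $A_m=l\ge1$ and $g=l/m$. The "composite particles" are the case $a_1=\dots=a_{m-1}=0$, $a_m=l$. By Weyl's theorem they also hold for $A_k=\lfloor gk\rfloor$ with $g$ irrational, and then $\langle F(\delta)\rangle=\int_{-1}^0F$.

We prove the following results.

**1°) Degenerate levels.** Let the gap sequence be periodic. Let the spectrum consist of $s$ levels, the level $\alpha$ having $d_\alpha\ge1$ states of factor $y_\alpha$, with $y_\alpha\ne y_{\alpha+1}$. Then
$$Z=\sum_{\lambda_1,\dots,\lambda_s}\ \prod_{\alpha=1}^s\lambda_\alpha^{d_\alpha}J_\alpha .\tag{3}$$
Each $\lambda_\alpha$ runs over the $\max(l,m)$ roots of $(\lambda-1)^m\lambda^{l-m}=y_\alpha^m$. The factors $J_\alpha$, given in (14), do not depend on the degeneracies. At most one exceptional value of $y_\alpha$ has to be reached by continuity. The form (3) holds when
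$$d_\alpha\ge d_*=\sum_{k=1}^m\max(a_k,1)-\max(l,m)\quad\text{for all }\alpha .$$
For $A_k=\lfloor kl/m\rfloor$ we have $d_*=0$. For "composite particles" $d_*=\min(l,m)-1$, and the residue formula (16) covers the smaller degeneracies as well.

**2°) Ordered spectrum, any real $g>0$.** Let $x_1\ge x_2\ge\dots$ and $\lambda_i=\lambda(x_i)$. For "composite particles", at every $d$ and every temperature,
$$1\le Z\Big/\prod_{i=1}^d\lambda_i\le\lambda_1^{\,l-\min(1,g)} .\tag{4}$$
The corresponding bound for any gap sequence is (20).

Now put $x_i=0$ for $i=0$ and for $i>d$. Consider a sequence of ordered spectra with $x_1$ bounded, such that
$$\sup_{i\ge0}|x_i-x_{i+1}|\,|x_{i+r}-x_{i+r+1}|\to0\quad\text{for each fixed }r\ge1 .\tag{5}$$
This means that macroscopic jumps, the two edges included, are separated by many states. No density of states needs to exist, and $d=\infty$ is allowed if $\sum x_i<\infty$. Then
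$$Z=(1+o(1))\prod_{i=1}^d\lambda_i\,J(x_i,x_{i+1}),\qquad J(x,x')=\frac{x-x'}{\lambda-\lambda'}\;\frac{\lambda\,\lambda'^{\,1-g}}{1+gV}\;\big\langle(\lambda'/\lambda)^{\delta}\big\rangle ,\tag{6}$$
where $\lambda'=\lambda(x')$ and $J(x,x)=1$.

For periodic gap sequences the spectrum need not be ordered. If all $x_1,\dots,x_d$ lie in a fixed interval $[\eta,X]\subset(0,\infty)$, there are constants $C$ and $\gamma<1$ such that
$$\Big|\ln Z-\sum_{i=1}^d\ln\big[\lambda_iJ(x_i,x_{i+1})\big]\Big|\le C\sum_{0\le i<j\le d}\gamma^{\,j-i}\,|x_i-x_{i+1}|\,|x_j-x_{j+1}| .\tag{7}$$

**3°) Smooth spectrum.** Let the gap sequence be periodic, and let $x_i=\exp f((i-\tau)/d)$, where $f$ is any real smooth function and $\tau$ is fixed. There is a complete asymptotic expansion
$$\ln Z\sim d\int_0^1\ln\lambda\big(e^{f(s)}\big)\,ds+\sum_{j\ge0}C_j\,d^{-j}.\tag{8}$$
Formula (28) gives $Z$ in closed form with relative error $O(d^{-2})$. No expansion of this kind holds for general irrational $g$ (subsection 4.3). For Calogero-type quasi-momenta on an infinite spectrum, we do obtain all orders for every real $g>0$ (subsection 5.4).

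The closest earlier work is [4]. It contains the case $s=1$ of (3) and its deformation to linear energies. Its thermodynamic limit is argued for small fugacity and stops at order $d^0$. For linear energies that term contains a function $\Phi$ defined through a functional equation, which we evaluate in (30). The leading term for an infinite linear spectrum is in [5], and the expansion to all orders in that case belongs to the theory of Nahm sums [6].

For integer $g$, Ouvry and Polychronakos [7] treat an arbitrary spectrum. They write $Z$ as a band determinant and as a product of recursively defined factors, and our formula (19) is of the same nature. Minimal difference partitions were related to exclusion statistics in [8]. General gap sequences were studied by Bogachev and Yakubovich [9], who trace them to Bessenrodt and Pak. They allow unbounded $\delta_k$ and obtain the limit shape for the linear spectrum.

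Formula (6) is an analogue of the strong Szegő theorems for determinants with slowly varying or piecewise smooth entries [10]. Among the tools, recursion matrices for exclusion statistics go back to Schoutens [11], and rigorous WKB expansions for recurrences of finite order are in [12].

Section 2 treats degenerate levels. In section 3 we derive an exact product formula for any spectrum. Section 4 applies it to ordered spectra, and section 5 deals with smooth ones. Two technical estimates are proved in the appendices. We consider one kind of particles only.

## 2 The partition function $Z(y_1,\dots,y_s)$

We describe a configuration by a path. The point $(t,k)$ means that $k$ particles have been placed and that the next one may occupy the state $t$ or a higher one. The two possible steps are
$$(t,k)\to(t+1,k)\ \text{ with weight }1,\qquad(t,k)\to(t+a_{k+1},k+1)\ \text{ with weight }x_t .\tag{9}$$
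Let $\Gamma_j$ be the set of paths from $(1,0)$ stopped as soon as $t>j$. Then $Z$ is the total weight of $\Gamma_d$.

In this section the gap sequence is periodic and $k$ is taken modulo $m$. We write $Z_r$ for the part of (2) with $N\equiv r \pmod m$.

### 2.1 The finite sum

A path of $\Gamma_j$ ends at a point $(j+1+o,k)$ with $0\le o<\max(a_k,1)$. There are $d_*+\max(l,m)$ such pairs $(o,k)$. Let $T(x_j)$ be the matrix of the weights for continuing a path from $\Gamma_{j-1}$ to $\Gamma_j$. Then $Z$ is the $(0,0)$ component of $T(x_1)\cdots T(x_d)\mathbf 1$, where $\mathbf 1$ is the constant vector.

For a column vector $\psi$, define $\psi(-1,k)=(T\psi)(0,k)$. By (9),
$$(T\psi)(o,k)=\psi(o-1,k),\qquad\psi(-1,k)=\psi(0,k)+x\,\psi(a_{k+1}-1,k+1).\tag{10}$$
Suppose $T\psi=\lambda\psi$ with $\lambda\ne0$. Then $\psi(o,k)=\lambda^{-o}\psi(0,k)$ and $(\lambda-1)\psi(0,k)=x\lambda^{1-a_{k+1}}\psi(0,k+1)$. Hence $\psi$ is proportional to
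$$\varphi(o,k)=\lambda^{A_k-o}\zeta^k,\qquad\zeta=\frac{\lambda-1}{\lambda x}.\tag{11}$$
Periodicity in $k$ means $\lambda^l\zeta^m=1$, that is
$$(\lambda-1)^m\lambda^{l-m}=x^m .\tag{12}$$
Write $V=\lambda-1$ for any root. We assume that $m+lV\neq0$ at all roots, which excludes at most one $x>0$. The $\max(l,m)$ roots are then simple and non-zero.

With $\hat\psi=\psi/\varphi$, define the row vector
$$\mathcal L(\psi)=\frac1{m+lV}\sum_{k=0}^{m-1}\Big[\hat\psi(0,k)+V\sum_{o=0}^{a_k-1}\hat\psi(o,k)\Big].\tag{13}$$
Clearly $\mathcal L(\varphi)=1$. The second relation in (10) reads $\lambda\hat\psi(-1,k)=\hat\psi(0,k)+V\hat\psi(a_{k+1}-1,k+1)$. Therefore
$$\mathcal L(T\psi)-\lambda\mathcal L(\psi)=\frac{\lambda}{m+lV}\sum_k\big[\lambda\hat\psi(-1,k)-\hat\psi(0,k)-V\hat\psi(a_k-1,k)\big]=0 .$$
Each root thus has a one-dimensional eigenspace and a left eigenvector not orthogonal to it, so it is algebraically simple. The eigenvalue $0$ has the remaining multiplicity $d_*$. Consequently $T^d=\sum_\lambda\lambda^d\,\varphi\,\mathcal L$ for $d\ge d_*$.

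It remains to calculate $\mathcal L(\varphi')$, where $\varphi'$ belongs to a root $(\lambda',\zeta')$ for some $x'\ne x$. We include the case $(x',\lambda',\zeta')=(0,1,1)$, for which $\varphi'=\mathbf 1$. We have $\varphi'/\varphi=\rho^{\,o}\beta_k$ with
$$\rho=\lambda/\lambda',\qquad\beta_k=(\lambda'/\lambda)^{A_k}(\zeta'/\zeta)^k,\qquad \beta_k\rho^{a_k}=\beta_{k-1}\zeta'/\zeta .$$
The sum in (13) is therefore $\sum_k\beta_k$ multiplied by
$$1+V\,\frac{\zeta'/\zeta-1}{\rho-1}=\frac{\rho-\lambda+\lambda x\zeta'}{\rho-1}=\lambda\lambda'\zeta'\,\frac{x-x'}{\lambda-\lambda'},$$
where we used $1/\lambda'+x'\zeta'=1$. Since $\varphi(0,0)=1$, this proves (3) with
$$J_\alpha=\frac{y_\alpha-y_{\alpha+1}}{\lambda_\alpha-\lambda_{\alpha+1}}\;\frac{\lambda_\alpha\lambda_{\alpha+1}\zeta_{\alpha+1}}{m+lV_\alpha}\;\sum_{k=0}^{m-1}\Big(\frac{\lambda_{\alpha+1}}{\lambda_\alpha}\Big)^{A_k}\Big(\frac{\zeta_{\alpha+1}}{\zeta_\alpha}\Big)^k\tag{14}$$
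and $(y_{s+1},\lambda_{s+1},\zeta_{s+1})=(0,1,1)$.

Two remarks will be used later.

1°) For the root (1) we have $\zeta=\lambda^{-g}$ and $\varphi=\lambda^{\delta_k-o}$. For such roots $\mathcal L(\varphi')$ is the function $J(x,x')$ of (6).

2°) The matrix $T(x)$ is irreducible and has positive diagonal entries at the indices $(0,k)$, so it is primitive. The root (1) has a positive eigenvector. By the Perron–Frobenius theorem it strictly dominates the other roots for *every* $x>0$. Applying $\mathcal L$ to the indicator of $k=r$, we find for a single level, up to an exponentially small relative error,
$$Z_r\simeq\frac{\lambda^{d+g-\delta_{r-1}}}{m+lV}.\tag{15}$$

### 2.2 "Composite particles" with any degeneracies

We may suppose $l,m\ge2$, since otherwise $d_*=0$. Now let $\lambda$ be a free complex variable, and put
$$z=\frac{\lambda x}{\lambda-1},\qquad\Delta=(\lambda-1)\lambda^{l-1}-x\,z^{m-1}.$$
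For all $d_\alpha\ge1$ and all $y_\alpha>0$, we claim that
$$Z=\sum\operatorname{Res}\ \lambda_1^{\,l-1}\prod_{\alpha=1}^s\frac{\lambda_\alpha^{d_\alpha}\,Q_\alpha}{\Delta_\alpha},\tag{16}$$
where $\lambda_{s+1}=z_{s+1}=1$ and
$$Q_\alpha=\lambda_{\alpha+1}^{l-1}+(\lambda_\alpha-1)\sum_{o=1}^{l-1}\lambda_\alpha^{o-1}\lambda_{\alpha+1}^{l-1-o}+\frac{1}{\lambda_\alpha\lambda_{\alpha+1}}\sum_{k=1}^{m-1}z_\alpha^k\,z_{\alpha+1}^{m-k}.$$
The residues in each $\lambda_\alpha$ are taken at the zeros of $\Delta_\alpha$, which are $0$ and the roots of (12).

The non-zero entries of $T$ are:

- $1$ from $(o,0)$ to $(o-1,0)$, for $0<o<l$;
- $x^{k'-k}$ from $(0,k)$ to $(0,k')$, for $0\le k\le k'<m$;
- $x^{m-k}$ from $(0,k)$ to $(l-1,0)$, for $0\le k<m$.

For $0<o<l$ and $0<k<m$, define a column $\mathcal R$ and a row $\mathcal S$ by
$$\mathcal R(0,0)=\lambda^{l-1},\quad\mathcal R(o,0)=\lambda^{l-1-o},\quad\mathcal R(0,k)=z^{m-k}/\lambda,$$
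$$\mathcal S(0,0)=1,\quad\mathcal S(o,0)=(\lambda-1)\lambda^{o-1},\quad\mathcal S(0,k)=z^k/\lambda .$$
Since $1/\lambda+x/z=1$, induction gives $(T\mathcal R)(0,k)=z^{m-k}$ and $(\mathcal ST)(0,k)=z^k$ for $0<k<m$. It follows that $(\lambda-T)\mathcal R$ has the single non-zero component $\Delta$, at $(0,0)$. Likewise $\mathcal S(\lambda-T)$ has the single non-zero component $\Delta$, at $(l-1,0)$.

Hence $(\lambda-T)^{-1}-\mathcal R\mathcal S/\Delta$ vanishes on the column $(0,0)$ and on the row $(l-1,0)$. Multiplying it by $\lambda-T$ shows that its remaining block is the inverse of the matrix $\lambda-T$ with the row $(0,0)$ and the column $(l-1,0)$ deleted.

That matrix is invertible for $\lambda\ne1$. Indeed, suppose $\psi(l-1,0)=0$ and $T\psi=\lambda\psi$ away from $(0,0)$. Then (10) gives first $\psi(o,0)=0$ for all $o$, and next $(\lambda-1)\psi(0,k)=0$ for $k=m-1,\dots,1$.

Since $1$ is not an eigenvalue of $T$, we conclude that $T^d=\sum_{\lambda\ne1}\operatorname{Res}\,\lambda^d\,\mathcal R\mathcal S/\Delta$. Finally $Q_\alpha=\mathcal S_\alpha(\mathcal R_{\alpha+1})$ and $\mathcal R_{s+1}=\mathbf 1$, which proves (16).

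## 3 General structure: an exact product formula

We return to a general gap sequence. Along a path, the variable $u=t-\delta_k$ increases by $1$ or by $g$. In particular each value of $t$ is visited a bounded number of times. Equation (1) can be written
$$q_0+q_1=1,\qquad q_0=\lambda^{-1},\qquad q_1=x\lambda^{-g}.\tag{17}$$
Thus, where $x_t=x$, multiplying the weights by $\lambda^{-\text{(increase of }u)}$ turns the paths into a random walk with step probabilities $q_0,q_1$. The mean increase of $u$ per step is $\mu=q_0+gq_1=(1+gV)/\lambda$.

For a path of $\Gamma_j$ let $Y=u_{\rm end}-j-1$. The last step goes from $t\le j$ to $t\ge j+1$, so
$$Y_-\le Y\le Y_+,\qquad Y_-=-\sup_k\delta_k,\qquad Y_+=\max(1,g)-1-\inf_k\delta_k .\tag{18}$$
We use the notation
$$D=\max|Y_\pm|,\qquad p=\ln\lambda,\qquad p_j=p(x_j),\qquad \theta_j=p_j-p_{j+1}\quad(j\ge0),$$
with $p_0=p_{d+1}=0$.

Let $H_j(p)$ be the sum over $\Gamma_j$ of the weight times $e^{-pY}$. Then $H_0=1$ and $Z=H_d(0)$. All the steps which continue a path from $\Gamma_{j-1}$ to $\Gamma_j$ start at $t=j$. By (17) they conserve the sum of the weight times $\lambda_j^{-u}$, so $H_j(p_j)=\lambda_jH_{j-1}(p_j)$. Multiplying the ratios $H_j(p_{j+1})/H_{j-1}(p_j)$, we obtain
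$$Z=\prod_{j=1}^d\lambda_j\;\mathbb E_j\big[e^{\theta_jY}\big].\tag{19}$$
Here $\mathbb E_j$ refers to the probability on $\Gamma_j$ proportional to the weight times $\lambda_j^{-Y}$.

For an ordered spectrum, $\theta_1,\dots,\theta_d$ are non-negative and have sum $p_1$. Hence
$$\lambda_1^{Y_-}\le Z\Big/\prod_{j=1}^d\lambda_j\le\lambda_1^{Y_+}.\tag{20}$$
For "composite particles", $\delta_k=-gk$ when $0\le k<m$. Then $Y_-=0$ and $Y_+=l-\min(1,g)$, which gives (4).

## 4 The partition function when the energies are ordered

### 4.1 The thermodynamic limit

Fix $0<\eta<X$. Consider the walk (17) with $x\in[\eta,X]$, started at any point $(t_0,k_0)$ with $t_0\le j-L$ and stopped when $t>j$. Appendix A shows that, for real $\theta$ with $|\theta|\le p(X)$,
$$\big|\mathbb E\,e^{\theta Y}-M_x(\theta)\big|\le|\theta|\,\omega(L),\qquad M_x(\theta)=\frac{q_0e^\theta+q_1e^{g\theta}-1}{\mu\,(e^\theta-1)}\,\langle e^{-\theta\delta}\rangle ,\tag{21}$$
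where $\omega(L)\to0$ as $L\to\infty$. In particular $|\ln M_x(\theta)|\le D|\theta|$ for every $x>0$. At $\theta=p(x)-p(x')$, the numerator in (21) equals $(x-x')\lambda'^{-g}$, so that $M_x(\theta)=J(x,x')$.

Let all $x_i\le X$, take an integer $L\ge\sup a_k$, and define
$$\epsilon_j=\big|\ln\mathbb E_j[e^{\theta_jY}]-\ln J(x_j,x_{j+1})\big|,\qquad s_j=\sum_{\max(0,\,j-2L)\le i<j}|\theta_i| .$$
We always have $\epsilon_j\le2D|\theta_j|$. We claim that, when $x_j\ge\eta$,
$$\epsilon_j\le C|\theta_j|\,\big(\omega(L)+Ls_j\big),\tag{22}$$
where $C$ depends only on $\eta$, $X$ and the gap sequence.

This is clear if $Ls_j\ge p(\eta)/2$. In the opposite case $j>2L$, since $j\le 2L$ would imply $s_j\ge p_j\ge p(\eta)$. For $j-2L<i\le j$ we then have $p_i\ge p(\eta)/2$, and so $|\ln(x_i/x_j)|\le Cs_j$.

Cut each path of $\Gamma_j$ at its first point with $t>j-2L$. This point has $t\le j-L$. In the second piece, which has $O(L)$ steps, replace every $x_i$ by $x_j$. Each probability changes by a factor $1+O(Ls_j)$. Since $e^{\theta_jY}-1=O(|\theta_j|)$, the expectation changes by $O(|\theta_j|Ls_j)$. After the replacement, and conditionally on the first piece, the second piece is the walk of (21). This proves (22).

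For an ordered spectrum, the $\theta_j$ with $j\geq1$ and $x_j<\eta$ have sum at most $p(\eta)$. Therefore
$$\sum_{j\ge1}\epsilon_j\le2D\,p(\eta)+C\,p(X)\,\omega(L)+CL\sum_{r=1}^{2L}\sum_{i\ge0}|\theta_i\theta_{i+r}| .\tag{23}$$
By (19), the right side bounds the error in the logarithm of (6). If $d=\infty$ and $\sum x_i<\infty$, the same bound follows by truncating the spectrum.

Since $\sum_{i\ge0}|\theta_i|\le2p(X)$, the Cauchy–Schwarz inequality gives
$$\sum_i|\theta_i\theta_{i+r}|\le2p(X)\,\sup_i|\theta_i\theta_{i+r}|^{1/2}.$$
This tends to zero by (5), because $p$ is Lipschitz on $[0,X]$. We next let $L\to\infty$ in (23), and finally $\eta\to0$. This proves (6). The estimate (7) is proved in Appendix B.

### 4.2 Spectra without jumps

Let $\dot x=dx/dV=\lambda^{g-2}(1+gV)$, and define
$$B(x)=\sqrt{\frac{\lambda^g}{1+gV}},\qquad\mathcal K(x,x')=\frac{x-x'}{(V-V')\sqrt{\dot x\,\dot x'}} .$$
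Then
$$J(x,x')=\mathcal K(x,x')\,\frac{B(x)}{B(x')}\,\langle e^{-\theta\delta}\rangle,\qquad\theta=p(x)-p(x').$$
The function $\mathcal K$ is smooth, positive, symmetric and equal to $1$ on the diagonal. Hence $\ln\mathcal K=O(\theta^2)$ on $[0,X]^2$. Also $\ln\langle e^{-\theta\delta}\rangle=-\theta\langle\delta\rangle+O(\theta^2)$.

Suppose that $d\to\infty$ and $\max_{1\le i<d}(x_i-x_{i+1})\to0$. Then (5) holds and $\sum_{1\le i<d}\theta_i^2\to0$, so the product of the $J$'s telescopes. Using $J(x,0)=B^2\langle\lambda^{-\delta}\rangle$ for the last factor, we get
$$Z=(1+o(1))\;B(x_1)\,B(x_d)\,\Big(\frac{\lambda_d}{\lambda_1}\Big)^{\langle\delta\rangle}\big\langle\lambda_d^{-\delta}\big\rangle\prod_{i=1}^d\lambda_i .\tag{24}$$
The correction to Wu's product therefore depends only on the lowest and the highest energies. In the two main examples the averages are:

| gap sequence | $\langle\delta\rangle$ | $\langle\lambda^{-\delta}\rangle$ |
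|---|---|---|
| "composite particles" | $-(l-g)/2$ | $(\lambda^l-1)/[m(\lambda^g-1)]$ |
| $A_k=\lfloor gk\rfloor$, $g$ irrational | $-1/2$ | $(\lambda-1)/\ln\lambda$ |

### 4.3 Irrational $g$

No rate of convergence in (6) is valid for all irrational $g$, even for a single level. Take $A_k=\lfloor gk\rfloor$, all $x_i=x$, and any positive sequence $\varepsilon_d\to0$.

For irrational $g$, the limit of $Z/\lambda^d$ is $I(g)=B^2(\lambda-1)/\ln\lambda$. This expression is continuous in $g$. For $g=l/m$ in lowest terms, the limit is instead $B^2m^{-1}\sum_{i=0}^{m-1}\lambda^{i/m}$, which is strictly smaller than $I(g)$.

At fixed $d$, only finitely many $A_k$ enter (2), so $Z$ does not change when $g$ is slightly increased. For each $d_0$, consider the set of $g$ such that $|Z/\lambda^d-I(g)|>\varepsilon_d$ for some $d\ge d_0$. It contains an interval immediately to the right of every positive rational, hence a dense open set. By Baire's theorem, there are irrational $g$ for which the inequality holds for infinitely many $d$.

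## 5 The partition function when the energy varies smoothly over the states

Until subsection 5.4 the gap sequence is periodic. We put
$$h=1/d,\qquad b(t)=f(h(t-\tau)),\qquad x(t)=e^{b(t)},\qquad n=\frac V{1+gV},\qquad\kappa=g(g-1).$$
Primes now denote derivatives in $t$, so each of them carries a factor $h$.

Let $e_k=\delta_k-\langle\delta\rangle$ and $\sigma^2=\langle e^2\rangle$. Let $c_k$ be the periodic sequence of mean zero with $c_{k+1}-c_k=e_k$. For "composite particles" and $0\le k<m$,
$$e_k=g\Big(\frac{m-1}2-k\Big),\qquad c_k=g\Big(\frac{k(m-k)}2-\frac{m^2-1}{12}\Big),\qquad\sigma^2=g^2\,\frac{m^2-1}{12}.$$

### 5.1 The expansion to all orders

With $v=t-e_k$, we look for an approximate solution of the path recursion in the form
$$\Psi(t,k)=\exp\Big(\int_v^dP+\chi_k(v)\Big),\qquad P=p+\sum_{j=1}^KP_j,\qquad\chi_k=\sum_{j=1}^K\chi_k^{(j)} .$$
Here $P_j$ and $\chi_k^{(j)}$ are $h^j$ times smooth functions of $h(v-\tau)$, and $\chi_k^{(j)}$ is periodic in $k$ with mean zero. We require
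$$\frac{\Psi(t+1,k)+x(t)\Psi(t+a_{k+1},k+1)}{\Psi(t,k)}=q_0e^{U_0}+q_1e^{U_1}=1+O(h^{K+1}),\tag{25}$$
where $q_0,q_1$ are taken at $x(v)$, and
$$U_0=p(v)-\int_v^{v+1}P+\chi_k(v+1)-\chi_k(v),$$
$$U_1=b(v+e_k)-b(v)+g\,p(v)-\int_v^{v+g}P+\chi_{k+1}(v+g)-\chi_k(v).$$
At order $h^j$, equation (25) prescribes $-\mu P_j+q_1(\chi^{(j)}_{k+1}-\chi^{(j)}_k)$ in terms of lower orders. The average over $k$ determines $P_j$, and the rest determines $\chi^{(j)}_k$. Thus (25) can be solved for every $K$, by expressions depending only on $b(v)$ and its derivatives.

We have
$$q_1=\mu n,\qquad q_0+g^2q_1=\mu(1+\kappa n),\qquad q_0+g^3q_1=\mu\big(1+(g^3-g)n\big).$$
The first order then gives $\chi_k^{(1)}=-c_kb'$ and
$$P_1=-\tfrac12(1+\kappa n)\,p'=-(\ln W)',\qquad W=\sqrt{\frac{\lambda^{1+g}}{1+gV}} .$$
With these values, the first-order parts of $U_0$ and $U_1$ are $\kappa np'/2$ and $\kappa(gn-1)p'/2$. Their squares contribute $\mu\kappa^2nn'p'/8$ to (25), since $n'=\lambda p'/(1+gV)^2$. The second-order parts of $U_0$ and $U_1$, averaged over $k$, are
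$$-P_2-\tfrac12P_1'-\tfrac16p''\qquad\text{and}\qquad\tfrac12\sigma^2b''-gP_2-\tfrac12g^2P_1'-\tfrac16g^3p'' .$$
Hence
$$P_2=\frac{1+\kappa n}4\big[(1+\kappa n)p'\big]'-\frac{1+(g^3-g)n}6\,p''+\frac{\kappa^2}8\,n\,n'p'+\frac{\sigma^2}2\,n\,b'' .\tag{26}$$

Let $w_j$ be the row $(0,0)$ of $T(x_1)\cdots T(x_j)$, and let $\Psi_d(o,k)=\Psi(d+1+o,k)$. All weights are positive and a path of $\Gamma_d$ has $O(d)$ steps. Iterating (25) therefore gives $\Psi(1,0)=w_d(\Psi_d)\,(1+O(h^K))$. Since $Z_r=w_d(\mathbf 1_{k=r})$,
$$\ln Z_r=\ln\Psi(1,0)+\ln\frac{w_d(\mathbf 1_{k=r})}{w_d(\Psi_d)}+O(h^K).\tag{27}$$
By Taylor's formula, $\ln\Psi(1,0)$ has an expansion of the form (8). By Appendix B, the vector $w_d$ has, up to normalization, an expansion in powers of $h$. Its coefficients depend only on the derivatives of $f$ at $1$, and the same is true of $\Psi_d$. As $K$ is arbitrary, this proves (8) for each $Z_r$, and hence for $Z=\sum_{r=1}^mZ_r$.

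### 5.2 The corrections through order $1/d$

With $v_-=1-e_0$ and $v_+=d-e_{r-1}$, we claim that
$$Z_r=\frac{W(v_-)\,W(v_+)}m\,\exp\Big(\int_{v_-}^{v_+}(p+P_2)\,dv+c_r\,b'(v_+)-c_0\,b'(v_-)\Big)\,\big(1+O(d^{-2})\big).\tag{28}$$

Call $\tilde Z_r$ the explicit expression on the right. From subsection 5.1,
$$\ln\Psi(1,0)=\int_{v_-}^d(p+P_2)\,dv+\ln\frac{W(v_-)}{W(d)}-c_0\,b'(v_-)+O(h^2).$$
Together with (27), this gives
$$\ln(Z_r/\tilde Z_r)=\nu_0+\nu_1h+O(h^2),$$
where $\nu_0,\nu_1$ depend on $f$ only through its derivatives at $1$.

Now reverse the order of the states, $t\to d+1-t$. This maps the configurations with $N\equiv r$ onto those of the system with
$$a_k^*=a_{r-k},\qquad f^*(s)=f(1-s),\qquad\tau^*=1-\tau .$$
For this system $e_k^*=-e_{r-1-k}$ and $c_k^*=c_{r-k}$. The reflection exchanges $v_-$ and $v_+$, changes the sign of $b'$, and preserves $P_2$. So both $Z_r$ and $\tilde Z_r$ are unchanged. It follows that $\nu_0,\nu_1$ also depend on $f$ only through its derivatives at $0$.

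Given $f$, choose a smooth function which equals $f$ near $1$ and is constant near $0$. It has the same $\nu_0,\nu_1$ as $f$, and also the same as a constant function. For a constant function $\tilde Z_r$ equals (15). Thus $\nu_0=\nu_1=0$, which proves (28).

### 5.3 Linear energies

Take $x_i=y\,\xi^{(i-1)/d}$ with $\xi\ne1$, as in [4]. For "composite particles", we keep the order $d^0$ in (28) and sum over $r$. For all $y,\xi>0$ this gives
$$Z=\Big(\frac{\lambda(y)}{\lambda(\xi y)}\Big)^{\frac{l+1}2}\,\frac{\lambda(\xi y)^l-1}{1-\lambda(\xi y)^{-g}}\;\frac{\exp\Big(\dfrac d{\ln\xi^{-1}}\displaystyle\int_{\xi y}^y\ln\lambda(x)\,\frac{dx}x\Big)}{\sqrt{(m+lV(y))\,(m+lV(\xi y))}}\;\big(1+O(1/d)\big).\tag{29}$$
This agrees with equation (105) of [4], the function left implicit there being
$$\Phi(y)=\Big(1-\frac l2\Big)\ln\big(1+V(y)\big)-\frac12\ln\big(1+gV(y)\big).\tag{30}$$

### 5.4 Quasi-momenta with any real $g$

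In models of Calogero type, successive quasi-momenta differ by $g$ plus a non-negative integer. For real $g>0$ and $u\ge0$ we therefore define
$$\mathcal Z(u)=\sum_{N\ge0}\ \sum_{0\le j_1\le\dots\le j_N}\ \prod_{k=1}^Nx\big(u+j_k+g(k-1)\big),\qquad x(t)=F(ht).$$
Here $h\to0$, and $F\ge0$ is smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives. Let $P_j$ be as in subsection 5.1, with $e_k=\chi_k=0$. Then for every $K$, uniformly in $u$,
$$\ln\mathcal Z(u)=\int_u^\infty(p+P_1+\dots+P_K)\,dv+O(h^K).\tag{31}$$

To prove this, note that $\mathcal Z(u)=\mathcal Z(u+1)+x(u)\mathcal Z(u+g)$. At fixed $h$ we have $\mathcal Z(u)\to1$ as $u\to\infty$, because the $N$-particle term is at most $[\sup_{v\ge u}\sum_{j\ge0}x(v+j)]^N$.

The construction of the $P_j$ now requires division only by $\mu\ge\min(1,g)$, and each of their terms contains a derivative of $p$. So $\Psi(u)=\exp\int_u^\infty P$ tends to $1$ at infinity. It satisfies the same recursion with relative error $O(h^{K+1}(1+hu)^{-2})$. Along any path these errors have sum $O(h^K)$. We iterate both recursions until $u$ exceeds a cutoff, and let the cutoff go to infinity. This gives (31).

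As a check, take $g=2$, $F(s)=e^{-s}$ and $u=1$, so that $\mathcal Z$ is the first Rogers–Ramanujan series. The coefficient of $h$ in (31) is $n/12-3n^2/4+5n^3/6$, with $n$ taken at $x=1$. There $5n^2-5n+1=0$, and the coefficient equals $-1/60$, the value required by modularity.

## Appendix A

We prove (21). Let $G(t,k)$ be the probability that the walk started at $(t_0,k_0)$ visits $(t,k)$. We first show that, for every continuous $F$,
$$\sum_kG(t,k)F(\delta_k)\to\frac{\langle F(\delta)\rangle}\mu\qquad\text{as }H=t-t_0\to\infty,\tag{A1}$$
uniformly in $k_0$ and in $x\in[\eta,X]$.

To reach $(t,k_0+i)$, the walk makes $i$ particle steps and $i'=H-gi+O(1)$ empty steps. Thus
$$G=\binom{i+i'}{i}q_0^{i'}q_1^i,\qquad i-q_1(i+i')=\mu i-q_1H+O(1).$$
Write $i=q_1H/\mu+z\sqrt H$. For $|z|\le z_0$ we have $i+i'=H/\mu+O(\sqrt H)$. The de Moivre–Laplace theorem gives, uniformly,
$$G=(1+o(1))\sqrt{\frac{\mu}{2\pi q_0q_1H}}\;\exp\Big(-\frac{\mu^3z^2}{2q_0q_1}\Big).$$
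This Gaussian has total mass $1/\mu$ in the variable $i$, and it is asymptotically constant on blocks of fixed length. On a long block, the average of $F(\delta_k)$ is uniformly close to $\langle F(\delta)\rangle$.

It remains to bound the terms with $|z|>z_0$. The value $t$ is visited at most $C$ times, all within the first $CH$ steps. At a visit with $|z|>z_0$, the number of particle steps deviates from its mean by at least $\mu z_0\sqrt H-C$. By Kolmogorov's inequality this has probability $O(z_0^{-2})$. Letting $H\to\infty$ and then $z_0\to\infty$ proves (A1).

Summing the expected increments of $e^{\theta u}$ over the points visited with $t\le j$, we get
$$\mathbb E\,e^{\theta Y}=e^{\theta(t_0-\delta_{k_0}-j-1)}+\big(q_0e^\theta+q_1e^{g\theta}-1\big)\sum_{t\le j}e^{\theta(t-j-1)}\sum_kG(t,k)\,e^{-\theta\delta_k}.\tag{A2}$$
The inner sums are bounded. For each $\theta>0$, (A1) and dominated convergence show that $\mathbb E\,e^{\theta Y}-M_x(\theta)\to0$ as $j-t_0\to\infty$, uniformly in $k_0$ and $x$.

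The functions $\mathbb E\,e^{\theta Y}$ are entire and bounded by $e^{D|\theta|}$. By Vitali's theorem $M_x$ is entire with the same bound. Applied along any sequence of $x$ and of starting points, the same theorem shows that the difference tends to zero uniformly on every disc. The difference vanishes at $\theta=0$, so Schwarz's lemma supplies the factor $|\theta|$ in (21).

## Appendix B

Here the gap sequence is periodic and all $x_i$ lie in $[\eta,X]$.

**1°) A stability estimate.** The Hilbert distance between two positive row vectors is
$$\operatorname{dist}(w,\tilde w)=\ln\max_{\iota,\iota'}\frac{w_\iota\tilde w_{\iota'}}{w_{\iota'}\tilde w_\iota}.$$
We use Birkhoff's theorem [13]. A non-negative matrix with no zero column does not increase this distance. A strictly positive matrix contracts it by the factor $\tanh(\Theta/4)$, where $\Theta<\infty$ is the diameter of the image of the positive cone.

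The matrices $T(x)$ are primitive and all have the same zero entries. So there is a $j_0$ such that all products of $j_0$ of them have their entries in one compact subset of $(0,\infty)$. For any positive vectors $\tilde w_0,\dots,\tilde w_j$ with $j\ge j_0$, the triangle inequality then gives
$$\operatorname{dist}(w_j,\tilde w_j)\le C\gamma^j+C\sum_{i=1}^j\gamma^{j-i}\operatorname{dist}\big(\tilde w_{i-1}T(x_i),\tilde w_i\big),\qquad\gamma<1 .\tag{B1}$$

**2°) Proof of (7).** Let $\varphi_i$ and $\mathcal L_i$ be the vectors (11) and (13) for the root $\lambda(x_i)$, and let $\varphi_{d+1}=\mathbf 1$. Take $\tilde w_i=\mathcal L_i$ and $\tilde w_0=\mathcal L_1$.

Since $\mathcal L_iT(x_i)$ is proportional to $\mathcal L_i$, the $i$-th distance in (B1) is at most $C|\theta_{i-1}|$. Moreover $|\theta_0|\ge p(\eta)$ absorbs the term $\gamma^j$. Hence
$$\operatorname{dist}(w_j,\mathcal L_j)\le C\sum_{0\le i<j}\gamma^{j-i}|\theta_i| .$$
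At the end point $(o,k)$ of a path we have $\varphi_j=\lambda_j^{-Y}$, so that
$$\mathbb E_j[e^{\theta_jY}]-1=\frac{w_j(\varphi_{j+1}-\varphi_j)}{w_j(\varphi_j)},\qquad J(x_j,x_{j+1})-1=\frac{\mathcal L_j(\varphi_{j+1}-\varphi_j)}{\mathcal L_j(\varphi_j)} .$$
Since $\varphi_{j+1}-\varphi_j=O(|\theta_j|)$, we obtain $\epsilon_j\le C|\theta_j|\sum_{0\le i<j}\gamma^{j-i}|\theta_i|$. For $j<j_0$ the same bound follows from $\epsilon_j\le2D|\theta_j|$ and $|\theta_0|\ge p(\eta)$. Summing over $j$ and using (19) gives (7).

**3°) The expansion of $w_d$.** In the setting of section 5, write $T,\lambda,\varphi,\mathcal L$ for the quantities at $x=e^{f(s)}$. We seek
$$\tilde w(s)=\mathcal L+\sum_{j=1}^Kh^jw^{(j)}(s),\qquad\Lambda(s)=\lambda+\sum_{j=1}^Kh^j\Lambda_j(s)$$
such that $\tilde w(s-h)\,T=\Lambda(s)\,\tilde w(s)+O(h^{K+1})$.

The order $h^j$ prescribes $w^{(j)}(T-\lambda)-\Lambda_j\mathcal L$ in terms of lower orders. Since $\lambda$ is a simple eigenvalue, there is a unique solution with $w^{(j)}(\varphi)=0$. It is a smooth function of $f(s)$ and of its derivatives at $s$.

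For small $h$ the vectors $\tilde w_i=\tilde w(h(i-\tau))$ are positive, and (B1) gives
$$\operatorname{dist}\big(w_d,\tilde w(1-h\tau)\big)=O(h^{K+1}).$$
This is the expansion used in (27).

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[2] Y. S. Wu, Phys. Rev. Lett. **73**, 922 (1994). A. Dasnières de Veigy and S. Ouvry, Phys. Rev. Lett. **72**, 600 (1994).

[3] M. C. Bergère, Fractional statistic, cond-mat/9904227.

[4] M. C. Bergère, The partition function for "composite particles", cond-mat/9909179.

[5] A. Berkovich and B. M. McCoy, The universal chiral partition function for exclusion statistics, hep-th/9808013.

[6] D. Zagier, The dilogarithm function, in *Frontiers in Number Theory, Physics, and Geometry II*, Springer (2007). S. Garoufalidis and D. Zagier, Asymptotics of Nahm sums at roots of unity, arXiv:1812.07690.

[7] S. Ouvry and A. P. Polychronakos, Exclusion statistics for particles with a discrete spectrum, arXiv:2105.14042; Microscopic inclusion statistics in a discrete 1-body spectrum, arXiv:2402.03429.

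[8] A. Comtet, S. N. Majumdar and S. Ouvry, Integer partitions and exclusion statistics, arXiv:0705.2640.

[9] L. V. Bogachev and Yu. V. Yakubovich, Limit shape of minimal difference partitions and fractional statistics, arXiv:1809.06122.

[10] M. Kac, Enseign. Math. **15**, 177 (1969). T. Ehrhardt and B. Shao, J. Fourier Anal. Appl. **7**, 71 (2001). A. Bourget and T. McMillen, Asymptotics of determinants of discrete Schrödinger operators, arXiv:1609.04125.

[11] K. Schoutens, Phys. Rev. Lett. **79**, 2608 (1997).

[12] O. Costin and R. D. Costin, Rigorous WKB for finite order linear recurrence relations with smooth coefficients, math/0608413.

[13] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).
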